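\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\x}{\times}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\rRFH}{\overline{\mathrm{RFH}}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the K\"unneth formula]{A short proof of the K\"unneth formula in Rabinowitz Floer homology}
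\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang defined Rabinowitz Floer homology for a product of two restricted contact hypersurfaces and related it to the factors by a K\"unneth formula. We give a shorter proof. The Floer complex of the product is read off from those of the factors, and one elementary inequality bounds the Lagrange multipliers. The formula as originally printed needs a correction, because Floer chains may be infinite sums. We show this by an example, and prove the formula both in algebraic and in completed form.
\end{abstract}
\maketitle

\section{Introduction}

Rabinowitz Floer homology was introduced by Cieliebak and Frauenfelder \cite{CF} for hypersurfaces of restricted contact type, where the contact condition serves to bound the Lagrange multiplier. A product of two such hypersurfaces has two multipliers and usually satisfies no contact condition. Kang \cite[Theorem A]{Ka1} showed that its Rabinowitz Floer homology can be defined nevertheless, and derived a K\"unneth formula. The aim of this note is a simpler proof under the same hypotheses. All coefficients are in $\Z/2$.

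For $i=1,2$ let $(M_i,\om_i=d\lambda_i)$ be an exact symplectic manifold which is convex at infinity. Let $\Sigma_i\subset M_i$ be a closed hypersurface which bounds a compact region and on which $\lambda_i$ is a contact form. Fix $G_i\in C^\infty(M_i)$ such that $G_i^{-1}(0)=\Sigma_i$, $dG_i$ has compact support, and $dG_i(Y_i)=1$ near $\Sigma_i$, where $i_{Y_i}\om_i=\lambda_i$. Fix also a smooth $\chi:S^1\to[0,\infty)$ with integral one and support in $(\frac12,1)$. Given $F_i\in C^\infty_c(S^1\x M_i)$ vanishing for $t\in[\frac12,1]$, the Rabinowitz action functional of the product is
\[
\cA_{F_1\oplus F_2}(v,\eta_1,\eta_2)=-\int_0^1v^*(\lambda_1\oplus\lambda_2)-\sum_{i=1}^2\int_0^1\big(\eta_i\chi(t)G_i(v_i)+F_i(t,v_i)\big)dt,
\]
where $v=(v_1,v_2)$ is a contractible loop in $M_1\x M_2$ and $\eta_1,\eta_2\in\R$. As usual we assume that it is Morse--Bott. This holds for generic $F_i$, and for $F_i=0$ if the Reeb flows are Morse--Bott. In the latter case its Floer homology is denoted by $\RFH(\Sigma_1\x\Sigma_2,M_1\x M_2)$. As in Kang's proof, the auxiliary data on the product are products of data on the factors.

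A Floer chain is a formal sum of generators with finitely many terms above each action level. A generator for the product is a pair of generators for the factors, so that two chains $\xi_1,\xi_2$ have a product $\xi_1\x\xi_2$. Finite sums of such products are called chains of \emph{finite rank}, and $\RFH^\fr$ denotes their homology. We write $\rRFH$ for \emph{reduced} homology, the quotient of all cycles by the closure of the boundaries, and $\hot$ for the tensor product completed with respect to the total action. Details are in Section \ref{sec:kunneth} and the appendix.

\medskip
\noindent\textbf{Theorem A.} {\em
\begin{enumerate}
\item[(A1)] The Floer homologies $\RFH(\Sigma_1\x\Sigma_2,M_1\x M_2)$ and $\HF(\cA_{F_1\oplus F_2})$ are well-defined and isomorphic. So are their finite rank versions, and so are their reduced versions.
\item[(A2)] The chains of finite rank form a dense subcomplex, and
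\[
\RFH^\fr_n(\Sigma_1\x\Sigma_2,M_1\x M_2)\cong\bigoplus_{p+q=n}\RFH_p(\Sigma_1,M_1)\otimes\RFH_q(\Sigma_2,M_2).
\]
\item[(A3)] For the complex of all chains,
\[
\rRFH_n(\Sigma_1\x\Sigma_2,M_1\x M_2)\cong\big(\rRFH(\Sigma_1,M_1)\hot\rRFH(\Sigma_2,M_2)\big)_n.
\]
\end{enumerate}}

\begin{Rmk}\label{rmk:statement}
In \cite{Ka1} the formula is printed as (A2) with $\RFH$ in place of $\RFH^\fr$ and with the sum taken over $0\le p\le n$. Read literally, it is false on both counts, see Section \ref{sec:example}. The argument in \cite{Ka1} computes the homology of the algebraic tensor product of the two complexes, so (A2) is the statement which it establishes. Statement (A3) is an addition, and its proof is pure algebra. If one factor has only finitely many generators, as $S^*S^1\subset T^*S^1$ does, every chain has finite rank and $\RFH^\fr=\RFH$.
\end{Rmk}

\begin{Rmk}
The proof in \cite{Ka1} bounds the multipliers by means of two auxiliary functionals which are not monotone along the flow, separate estimates near and away from $\Sigma_1\x\Sigma_2$, and a waiting time argument. It then invokes generic transversality, gluing and continuation on the product. Here we use from the start that the functional is a sum of two functionals in separate variables. Each summand is monotone, and the multiplier bound follows from the single inequality \eqref{eq:key}. No genericity, gluing or continuation theorem is needed on the product. What we quote is the construction of $\RFH(\Sigma_i,M_i)$ itself, recalled in Section \ref{sec:hyp}. The multiplier bound on which that construction rests is proved below as well.
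\end{Rmk}

The same argument gives the second K\"unneth formula of \cite{Ka1}, statement (B2) there. We do not discuss the results of that paper on leafwise intersections.

\medskip
\noindent\textbf{Theorem B.} {\em Let $(M_2,\om_2)$ instead be closed with $\om_2|_{\pi_2(M_2)}=0$. Then the Rabinowitz Floer homology of $\Sigma_1\x M_2$ is well-defined, and
\[
\RFH_n(\Sigma_1\x M_2,M_1\x M_2)\cong\bigoplus_{p+q=n}\RFH_p(\Sigma_1,M_1)\otimes\HH_q(M_2).
\]}

\subsection{Related work}
The perturbed functional is due to Albers and Frauenfelder \cite{AF}, and functionals with several multipliers are studied in \cite{Ka2}. That the flow equation splits on a product is observed in \cite[Section 3.2]{Ka1}, where it is used to identify the differential once the theory has been constructed. Lemma \ref{lemma:key} merges two ideas of \cite{CF,AF} into one global inequality: the action is close to the multiplier, and a small gradient keeps the loop close to the hypersurface.

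The K\"unneth formula in symplectic homology is due to Oancea \cite{Oa}. Reduced Floer homology and a K\"unneth map with dense image appear in work of Groman \cite{Gr}, and other completed tensor products of Rabinowitz Floer homologies in \cite{CO}. The appendix adapts the normal form of Barannikov \cite{Ba}, see also \cite{UZ}. Such normal forms were used to prove a filtered K\"unneth formula in \cite{PSS}.

\section{Rabinowitz action functional on a product}

We abbreviate $\cA=\cA_{F_1\oplus F_2}$. In the variables $w_i=(v_i,\eta_i)$ we have
\begin{equation}\label{eq:sum}
\begin{gathered}
\cA(w_1,w_2)=\cA_1(w_1)+\cA_2(w_2),\\
\cA_i(v_i,\eta_i):=-\int_0^1v_i^*\lambda_i-\eta_i\int_0^1\chi G_i(v_i)\,dt-\int_0^1F_i(t,v_i)\,dt.
\end{gathered}
\end{equation}
Thus $\cA_i$ is the perturbed Rabinowitz action functional of $\Sigma_i$. Hamiltonian vector fields are defined by $i_{X_F}\om=dF$.

Let $W_i\subset M_i$ be a compact domain, obtained by cutting off the cylindrical end, whose interior contains the supports of $dG_i$ and $F_i$. Let $J_i$ be an $\om_i$-compatible almost complex structure which is of contact type outside $W_i$. Inside $W_i$ it may depend on $(t,\eta_i)$, with uniform bounds in every $C^k$, as in \cite{AM}. For the $L^2$-metric defined by $\om_i(\cdot,J_i\cdot)$,
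\begin{equation}\label{eq:grad}
\nabla\cA_i=\Big(J_iu_i,\;-\int_0^1\chi G_i(v_i)\,dt\Big),\qquad u_i:=\p_tv_i-\eta_i\chi X_{G_i}(v_i)-X_{F_i}(t,v_i).
\end{equation}
By a \emph{gradient flow line} we mean a solution $w(s)$, $s\in\R$, of the negative gradient equation which tends to critical points $w_\pm$ as $s\to\pm\infty$. Its energy $E(w)=\int\|\p_sw\|^2ds$ is the action of $w_-$ minus the action of $w_+$.

On the product we use $J_1\oplus J_2$. Then $\nabla\cA=(\nabla\cA_1,\nabla\cA_2)$. Hence \emph{critical points and gradient flow lines of $\cA$ are exactly pairs of those of $\cA_1$ and $\cA_2$}. Energies add, and Hessians and linearized flow equations are direct sums.

\subsection{Compactness of gradient flow lines}
For the next two lemmas we fix $i$, write $\cB=\cA_i$, and drop the index elsewhere. Along a critical loop $G$ is constant on $[\frac12,1]$ and has $\chi$-mean zero. So the loop meets $\Sigma$, and therefore lies in $W$. A gradient flow line is $J$-holomorphic outside $W$, so it stays in $W$ by the maximum principle.

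\begin{Lemma}\label{lemma:key}
There is $c>0$ such that for all loops $v$ in $W$ and all $\eta\in\R$,
\begin{equation}\label{eq:key}
|\cB(v,\eta)-\eta|\le c+c\,(1+|\eta|)\,\|\nabla\cB(v,\eta)\|.
\end{equation}
\end{Lemma}
\begin{proof}
Put $K=1+\lambda(X_G)+G$. Substituting $\p_tv=u+\eta\chi X_G+X_F$ into $\cB$ gives
\[
\cB(v,\eta)-\eta=-\int_0^1\big(\lambda(X_F)+F\big)dt-\int_0^1\lambda(u)\,dt-\eta\int_0^1\chi K(v)\,dt.
\]
The first integral is bounded, and the second is bounded by a multiple of $\|u\|_{L^2}\le\|\nabla\cB\|$. Since $\lambda(X_G)=-dG(Y)$, we have $K=G$ near $\Sigma=G^{-1}(0)$. Hence $|K|$ is bounded by a multiple of $|G|$ on the compact set $W$. On $[\frac12,1]$ we have $F=0$, so $\frac{d}{dt}G(v)=dG(u)$. Comparing $G(v(t))$ with its $\chi$-mean, we get
\[
|G(v(t))|\le\Big|\int_0^1\chi G(v)\Big|+\|dG\|_{L^\infty}\|u\|_{L^1}\le\big(1+\|dG\|_{L^\infty}\big)\|\nabla\cB\|,\qquad t\in[\tfrac12,1].
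\]
So the third integral is bounded by a multiple of $\|\nabla\cB\|$ too.
\end{proof}

\begin{Lemma}\label{lemma:eta}
If $|\cB|\le a$ along a gradient flow line $w=(v,\eta)$, then
\[
\|\eta\|_{L^\infty}\le R+2cE(w),\qquad R:=2(a+c)+1.
\]
\end{Lemma}
\begin{proof}
Wherever $|\eta|\ge R$, inequality \eqref{eq:key} yields
\[
c\,(1+|\eta|)\|\p_sw\|\ge|\eta|-a-c\ge\tfrac12(1+|\eta|).
\]
Thus $2c\|\p_sw\|\ge1$ there, and consequently $|\p_s\eta|\le\|\p_sw\|\le2c\|\p_sw\|^2$. Since the energy is finite, each component of $\{|\eta|>R\}$ is a bounded interval, and $|\eta|=R$ at its endpoints. Integrating from an endpoint proves the claim.
\end{proof}

Neither proof differentiates in $s$ anything but $w$. So both apply unchanged to continuation flow lines of bounded action and energy, for which $F$ and $J$ vary with $s$ in a compact family.

\begin{Thm}\label{thm:compact}
For each $a>0$, the gradient flow lines $w=(w_1,w_2)$ of $\cA$ with $E(w)\le a$ and $|\cA_i(w_{i-})|\le a$, $i=1,2$, form a relatively compact set in $C^\infty_{\rm loc}$. In particular this is true of the gradient flow lines with given asymptotic ends.
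\end{Thm}
\begin{proof}
The functional $\cA_i$ decreases along $w_i$, in total by $E(w_i)\le E(w)$. Hence $|\cA_i|\le2a$ along $w_i$, and Lemma \ref{lemma:eta} bounds $\eta_i$. The loops stay in $W_1\x W_2$. Their first derivatives are bounded because an exact manifold contains no holomorphic spheres, and elliptic bootstrapping bounds the higher derivatives \cite[Section 4.2 and Appendix B.4]{MS}.
\end{proof}

\section{K\"unneth formula}\label{sec:kunneth}

We first recall the Floer complex of a hypersurface. We then show that the differential of the product counts flow lines which move in one factor only. Theorems A and B follow from this by linear algebra.

\subsection{Rabinowitz Floer homology}\label{sec:hyp}
The following definitions, taken from \cite{F,CF}, apply to each of $\cA_1$, $\cA_2$ and $\cA$. Choose a Morse function $f$ and a metric on the critical manifold $Z$, and let $\varphi^\tau$ be the negative gradient flow of $f$. The \emph{generators} are the points of $P=\Crit f$.

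A \emph{trajectory} $\gamma$ from $x\in P$ to $y\in P$ is a flow line with $m\ge0$ cascades. For $m=0$ this is an orbit of $\varphi$ from $x$ to $y$, which may be \emph{constant}. For $m\ge1$ it consists of nonconstant gradient flow lines $w^1,\dots,w^m$, each taken up to shift, and times $\tau_1,\dots,\tau_{m-1}\ge0$ with
\begin{equation}\label{eq:match}
w^1_-\in W^u(x),\qquad w^{k+1}_-=\varphi^{\tau_k}(w^k_+),\qquad w^m_+\in W^s(y).
\end{equation}
We call $\gamma$ \emph{transverse} if the linearization of the flow equations together with \eqref{eq:match} is onto. For $m=0$ we ask that $W^u(x)$ and $W^s(y)$ be transverse along $\gamma$.

Let $d(w)$ be the Fredholm index of the linearized flow equation at $w$, on exponentially weighted spaces and with both ends free to move in $Z$. The virtual dimension of the space of trajectories at a nonconstant $\gamma$ is $\ind\gamma-1$, where
\begin{equation}\label{eq:index}
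\ind\gamma:=\ind_f(x)-\ind_f(y)+\sum_{k=1}^m\big(d(w^k)-\dim_{w^k_-}Z\big).
\end{equation}
At a constant gradient flow line $w\equiv z$ the linearized operator is $\p_s$ plus the Hessian. By the Morse--Bott condition it is onto, and its kernel consists of the constants in $T_zZ$. In particular such a $w$ would contribute zero to the sum in \eqref{eq:index}.

For a graded set $P$ with an action function, let $\Lambda_n(P)$ be the space of formal $\Z/2$-sums of elements of degree $n$ with finitely many terms above each action level. Put $\Lambda(P)=\bigoplus_n\Lambda_n(P)$. Let $\ell(\xi)$ be the largest action of a term of $\xi$, with $\ell(0)=-\infty$. Then $\Lambda_n(P)$ is complete in the topology in which $\xi\to0$ means $\ell(\xi)\to-\infty$. A homogeneous linear map $\Phi$ between such spaces is \emph{bounded} if $\ell(\Phi\xi)\le\ell(\xi)+b$ for some constant $b$. Every assignment on generators which obeys such a bound extends uniquely to a bounded map.

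For a single hypersurface we use the standard construction of \cite{CF,AF}; see \cite[Section 4]{AM} for transversality. It provides generic choices of $J_i$ and of the metric on $Z_i=\Crit\cA_i$, called \emph{regular}, with the following properties.
\begin{enumerate}
\item[(R1)] Every nonconstant trajectory of $\cA_i$ is transverse and has index at least one. Finitely many trajectories of index one join any two generators.
\item[(R2)] Counting these modulo two defines a differential $\p_i$ on $C_i=\Lambda(P_i)$. It does not increase $\ell$.
\item[(R3)] The complexes for any two choices of $F_i$, $f_i$ and regular data are chain homotopy equivalent, through bounded maps and bounded homotopies. Their homology is $\RFH(\Sigma_i,M_i)$.
\end{enumerate}
The maps in (R3) are the continuation maps. They and the homotopies are bounded because a continuation flow line for a homotopy $F_s$ gains at most $\int\|\p_sF_s\|_{L^\infty}ds$ in action. Generators carry a degree $\mu$ with $\ind\gamma=\mu(x)-\mu(y)$. It lies in $\frac12+\Z$ if the first Chern classes vanish on $\pi_2$. Otherwise all degrees are read modulo two.

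\subsection{Proof of Theorem A}
Fix regular data on both factors. On $\Crit\cA=Z_1\x Z_2$ take $f=f_1\oplus f_2$ and the product metric. Then $P=P_1\x P_2$, and actions and degrees add. If $\gamma_1$ is a trajectory of $\cA_1$ and $x_2\in P_2$, let $\gamma_1\x x_2$ be the trajectory of $\cA$ whose second component rests at $x_2$. Define $x_1\x\gamma_2$ likewise.

\begin{Prop}\label{prop:rigid}
Every nonconstant trajectory of $\cA$ has index at least one. Those of index one are exactly the trajectories $\gamma_1\x x_2$ and $x_1\x\gamma_2$ with $\ind\gamma_i=1$, and they are transverse.
\end{Prop}
\begin{proof}
Project a trajectory $\gamma$ to the $i$-th factor. Delete the cascades which have become constant, and join the adjacent pieces of Morse flow. The result is a trajectory $\gamma_i$ of $\cA_i$. Each term of \eqref{eq:index} is additive and the deleted cascades contribute zero, so
\[
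\ind\gamma=\ind\gamma_1+\ind\gamma_2.
\]
By (R1) we have $\ind\gamma_i\ge0$, with equality only if $\gamma_i$ is constant. If $\gamma_2$ is constant at $x_2$, the second component of each cascade of $\gamma$ rests in $W^u(x_2)\cap W^s(x_2)=\{x_2\}$. Then no first component was deleted, and $\gamma=\gamma_1\x x_2$. The same holds with the factors exchanged. This proves everything except transversality.

Write $T=T_{x_2}Z_2=T^u\oplus T^s$ for the splitting into unstable and stable spaces of $f_2$. For $m=0$, transversality of $\gamma_1\x x_2$ follows from this splitting and (R1). Let $m\ge1$. Varying the times $\tau_k$ does not move $x_2$. So the linearized problem is the direct sum of that of $\gamma_1$, which is onto, and that of $m$ constant flow lines at $x_2$ with fixed times. Each constant flow line has a surjective operator with kernel $T$. On these kernels \eqref{eq:match} linearizes to
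\[
T^m\to T/T^u\oplus T^{m-1}\oplus T/T^s,\qquad
(\zeta_k)\mapsto\big([\zeta_1],\,(\zeta_{k+1}-d\varphi_2^{\tau_k}\zeta_k)_k,\,[\zeta_m]\big).
\]
Since $d\varphi_2^\tau$ is invertible and preserves $T^u$, an element of the kernel has $\zeta_m\in T^u\cap T^s=0$ and therefore vanishes. Source and target have the same dimension, so the map is onto.
\end{proof}

Let $C=\Lambda(P_1\x P_2)$. For $\xi_i\in C_i$ put
\[
\xi_1\x\xi_2=\sum\xi_1(x_1)\,\xi_2(x_2)\,(x_1,x_2).
\]
This lies in $C$, because a term of action at least $\kappa$ has $\cA_1(x_1)\ge\kappa-\ell(\xi_2)$ and $\cA_2(x_2)\ge\kappa-\ell(\xi_1)$. The resulting map $C_1\otimes C_2\to C$ is injective. Indeed, suppose $\sum_j\xi^j_1\x\xi^j_2=0$ with linearly independent $\xi_1^j$. Then $\sum_j\xi_2^j(x_2)\xi_1^j=0$ for each $x_2$, so all $\xi_2^j$ vanish. We thus identify $C_1\otimes C_2$ with the chains of finite rank. They include the finite sums and hence are dense. If $\Phi_1,\Phi_2$ are bounded, then $(x_1,x_2)\mapsto\Phi_1x_1\x\Phi_2x_2$ defines a bounded map $\Phi_1\hot\Phi_2$. By continuity it restricts to $\Phi_1\otimes\Phi_2$ on $C_1\otimes C_2$.

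\begin{proof}[Proof of (A1) and (A2)]
By Proposition \ref{prop:rigid} and (R1), the trajectories of index one between two generators of $C$ are transverse and finite in number, and counting them gives
\begin{equation}\label{eq:d}
\p=\p_1\hot1+1\hot\p_2.
\end{equation}
So $\p$ is a bounded operator on all of $C$, it preserves $C_1\otimes C_2$, and
\[
\p^2=\p_1^2\hot1+2\,\p_1\hot\p_2+1\hot\p_2^2=0.
\]
Now make a second choice of $F_i$, $f_i$ and regular data. By (R3) there are bounded chain maps $\Phi_i:C_i\to C_i'$, $\Psi_i:C_i'\to C_i$ and bounded homotopies $h_i$ from $\Psi_i\Phi_i$ to the identity. Then
\[
h_1\hot1+\Psi_1\Phi_1\hot h_2
\]
is a homotopy from $(\Psi_1\hot\Psi_2)(\Phi_1\hot\Phi_2)$ to the identity, and the other composition is treated in the same way. All these maps are continuous and preserve finite rank. Hence the homology, the finite rank homology and the reduced homology are independent of the choices, including $F_1$ and $F_2$. This is (A1).

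By \eqref{eq:d}, the subcomplex of chains of finite rank is the tensor product of the complexes $C_1$ and $C_2$. Over a field $\HH(C_1\otimes C_2)=\HH(C_1)\otimes\HH(C_2)$, which is (A2).
\end{proof}

Statement (A3) is deduced from \eqref{eq:d} in the appendix. If the Reeb flows are not Morse--Bott, the independence just proved allows us to define $\RFH$ of the product by generic $F_1,F_2$, and the proofs are unchanged.

\subsection{Proof of Theorem B}
The functional for $\Sigma_1\x M_2$ is again a sum $\cA_1+\cA_2$. Now $\cA_2(v_2)=-\int_{D^2}\bar v_2^*\om_2$, where $\bar v_2$ is any disc filling $v_2$. This functional is Morse--Bott, and its critical manifold $M_2$ consists of the constant loops. They all have action zero, so every gradient flow line of $\cA_2$ is constant. Compactness thus reduces to the first factor. The trajectories of $\cA_2$ are the Morse flow lines of $f_2$, and (R1)--(R3) hold with the Morse complex as $C_2$ and $\HH(M_2)$ as its homology. Proposition \ref{prop:rigid} and the proof of (A1) and (A2) now apply word for word. Since $P_2$ is finite, $C=C_1\otimes C_2$, and the theorem follows. \qed

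\section{Application to cotangent bundles of spheres}\label{sec:example}

We justify Remark \ref{rmk:statement}. For $r=1,2$ let $M_r=T^*S^7$, and let $\Sigma_r$ be the sphere bundle of radius $r$ for the round metric. Take $F_r=0$. The critical manifold $Z_r$ has one component of action $2\pi rk$ for each $k\in\Z$, and each component is diffeomorphic to $S^7\x S^6$. Choose $f_r$ with four critical points on each component. By the computation for unit cotangent bundles of spheres in \cite[Theorem 1.3 and its proof]{CF}, the generators on the $k$-th component have degrees
\[
12k-\tfrac{13}2,\quad12k-\tfrac12,\quad12k+\tfrac12,\quad12k+\tfrac{13}2,
\]
and $\RFH(\Sigma_r,M_r)$ equals $\Z/2$ in each of these degrees. Hence $\p_1=\p_2=0$, and $\p=0$ by \eqref{eq:d}.

Let $x_k\in P_1$ have degree $12k+\frac12$ and let $y_k\in P_2$ have degree $-12k-\frac12$. The pair $(x_k,y_k)$ has degree zero and action $2\pi k-4\pi k=-2\pi k$. Therefore
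\[
\sum_{k\in I}(x_k,y_k),\qquad I\subset\N,
\]
are chains, and they represent distinct classes. So $\RFH_0(\Sigma_1\x\Sigma_2,M_1\x M_2)$ is uncountable, whereas $\RFH(\Sigma_1,M_1)\otimes\RFH(\Sigma_2,M_2)$ is countable. One must either restrict the chains, as in (A2), or complete the tensor product, as in (A3). Moreover $\RFH_0^\fr$ is infinite dimensional, so the sum in (A2) cannot be limited to a bounded range of $p$.

\section{Appendix: The completed K\"unneth formula}

For a reduced homology class, let $\ell$ be the infimum of $\ell$ over its representatives. Given graded spaces $V_1,V_2$ with such functions $\ell$, let $U_\kappa\subset(V_1\otimes V_2)_n$ be spanned by the homogeneous tensors $\xi_1\otimes\xi_2$ with $\ell(\xi_1)+\ell(\xi_2)\le\kappa$. We set
\[
(V_1\hot V_2)_n=\varprojlim_{\kappa\to-\infty}(V_1\otimes V_2)_n/U_\kappa.
\]
If $V_i=\Lambda(S_i)$, the pairs of degree $n$ and total action above $\kappa$ form a basis of this quotient. They span because the tails of $\xi_1$ and $\xi_2$ can be discarded modulo $U_\kappa$. They are independent because $\x$ maps $U_\kappa$ into $\{\ell\le\kappa\}$. Hence
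\begin{equation}\label{eq:free}
\Lambda(S_1)\hot\Lambda(S_2)=\Lambda(S_1\x S_2).
\end{equation}

\begin{Lemma}\label{lemma:normal}
After conjugating $\p_i$ by an automorphism of $C_i$ which preserves $\ell$ and the degree, $P_i$ is partitioned into singletons $\{x\}$ with $\p_ix=0$ and pairs $\{x,y\}$ with $\p_ix=y$.
\end{Lemma}
\begin{proof}
By \eqref{eq:key} we have $|\cA_i-\eta_i|\le c$ at critical points. So the part of $Z_i$ in a compact action interval is compact, and contains finitely many generators. Order the generators of each degree by action, breaking ties arbitrarily. Then each nonzero homogeneous chain has a largest term, its \emph{leading} term. The set $L_x$ of chains with leading term $x$ is a product of copies of $\Z/2$, hence compact.

If $L_x$ contains a cycle, let $\hat x$ be one. If not, then by compactness $\ell\circ\p_i$ is bounded below on $L_x$. In that case choose $\hat x\in L_x$ so that the leading term $\rho(x)$ of $\p_i\hat x$ is minimal. The partial map $\rho$ is injective: if $x'<x$ and $\rho(x')=\rho(x)$, then $\hat x+\hat x'\in L_x$ contradicts the choice of $\hat x$. For $y=\rho(x)$ the set $L_y$ contains the cycle $\p_i\hat x$. So $y$ is not in the domain of $\rho$, and we may take $\hat y=\p_i\hat x$.

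The bounded map given by $x\mapsto\hat x$ preserves leading terms. Thus it preserves $\ell$ and is injective. It is surjective by successive elimination of leading terms, which either stops or converges. This is the required automorphism.
\end{proof}

\begin{proof}[Proof of (A3)]
Apply Lemma \ref{lemma:normal} to both factors, and conjugate $\p$ by the completed tensor product of the two automorphisms. Let $S_i\subset P_i$ be the set of singletons. By \eqref{eq:d}, the product partition divides $P_1\x P_2$ into blocks of size one, two or four, each of which spans a subcomplex. The singletons form the set $S_1\x S_2$. Every other block is acyclic, being a tensor product with an acyclic factor.

In each of the complexes $C_1$, $C_2$, $C$, consider the projection onto the span $\Lambda(S)$ of the singletons. It does not increase $\ell$, it kills the boundaries and hence their closure, and it is the identity on $\Lambda(S)$, which consists of cycles. A cycle in its kernel is a convergent sum of cycles in acyclic blocks, hence a limit of boundaries. So the projection identifies the reduced homology with $\Lambda(S)$, preserving $\ell$. The three reduced homologies are therefore $\Lambda(S_1)$, $\Lambda(S_2)$ and $\Lambda(S_1\x S_2)$, and (A3) is \eqref{eq:free}.
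\end{proof}

\begin{Rmk}
Suppose that the action differences within the pairs of Lemma \ref{lemma:normal} are at most $b$ in both factors. Then a cycle in an acyclic block has a primitive whose action is larger by at most $b$, so the primitives can be summed as well. In this case the boundaries are closed and (A3) holds for unreduced homology. We do not claim this in general.
\end{Rmk}

\end{document}
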